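\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\jp}[1]{[\![#1]\!]}
\newcommand{\dd}{{\rm d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}

\title{Hamiltonian Structure and Reversibility of Shock Dynamics\\ in Compressible Euler Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A shock creates entropy and absorbs information, and it is usually taken to end the Hamiltonian description of an inviscid gas. We prove that this description survives. We treat the full compressible Euler equations in any dimension $d\ge2$, with a general equation of state and a uniformly stable shock front of any strength. First, the solution map preserves the Morrison--Greene Poisson bracket exactly, for as long as the shock solution exists. Second, we identify the information that the shock absorbs. It consists of two numbers for each shocked particle: the entropy that it gained, and the time integral of its temperature since the crossing. These are canonically conjugate variables for an action principle with no dissipation potential and no nonholonomic constraint. The resulting Hamiltonian system is uniquely solvable backward in time as well as forward. Multidimensional shock dynamics is therefore the projection of a reversible symplectic flow. Barotropic flows are included as a special case.
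\end{abstract}

\tableofcontents

\section{Introduction}

The compressible Euler equations are a Hamiltonian system while their solutions stay smooth. In material variables they follow from Hamilton's principle \cite{Her,Ser}. In spatial variables their flow preserves the Poisson bracket of Morrison and Greene \cite{MG,MRW}. Smooth solutions, however, develop shocks. A shock produces entropy and swallows the waves that run into it, so that different pasts lead to the same present. A basic question of geometric fluid mechanics is how much of the Hamiltonian structure remains.

Earlier work has concentrated on deriving the Rankine--Hugoniot conditions from an action. Derivations by spacetime variations go back to Taub \cite{Taub}; see also Gouin \cite{Gou}. Kats and Kontorovich \cite{KK} and Kats \cite{Ka,Ka2} gave action principles and formal canonical equations for discontinuous flows in Clebsch variables. Grabovsky and Truskinovsky \cite{GT} computed the terms that shocks add to Noether's identities. Our starting point is the paper of Gay-Balmaz and Yang \cite{GBY}. They obtain the jump conditions by adding a prescribed dissipation potential in the barotropic case, and by imposing thermodynamic constraints of d'Alembert type in the full case. All these results concern the form of the equations. The flow itself was constructed by Majda \cite{Ma1,Ma2}, forward in time, for uniformly stable fronts. This class contains every compressive shock of a polytropic gas.

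We prove two theorems about that flow. The first says that the solution map $\Phi_T$ is a Poisson map (Theorem~\ref{thm:poisson}):
\[
\{\mathcal F\circ\Phi_T,\mathcal G\circ\Phi_T\}=\{\mathcal F,\mathcal G\}\circ\Phi_T .
\]
The bracket is the classical one, with no surface term and no dissipative part. Neither the shock strength nor the time $T$ needs to be small.

A Poisson map need not be injective, and $\Phi_T$ is not. The second theorem identifies what it forgets. Give each particle behind the shock two further coordinates: its \emph{entropy gain} $a$, and its \emph{thermal age} $\tau$, the reading of a clock that starts from zero at the shock. With $a=\tau=0$ ahead of the shock, consider the action principle
\[
\delta\int_{t_0}^{t_1}\!\!\int\Big(\tfrac12|\dot\varphi|^2-e(\rho,s_0+a)+a\dot\tau\Big)\varrho\,\dd X\,\dd t=0 .
\]
Its critical points solve the Euler equations and all the jump conditions, and they conserve a symplectic form (Theorem~\ref{thm:action}). We prove that \emph{this extended system has unique local solutions in both directions of time} (Theorem~\ref{thm:reverse}). Nothing superfluous has been added: the possible immediate pasts of a shock are in bijection with the admissible germs of $(a,\tau)$ at the front (Corollary~\ref{cor:pasts}).

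The fields $a$ and $\tau$ are modelled on the variables $\varsigma/\rho$ and $\gamma$ of \cite{GBY}. Boundary conditions at the front for the multiplier of the entropy belong to the approach of \cite{KK,Ka,Ka2}, and we regard Theorem~\ref{thm:action} as a material counterpart of that approach. Realizing dissipation through hidden Hamiltonian variables is also a familiar idea \cite{FS}. The new results are Theorems~\ref{thm:poisson} and~\ref{thm:reverse}, of which we know no earlier version.

Both rest on the adjoint of Majda's linearized problem. This adjoint, with its extra condition on the front, is known in optimal control and aerodynamic design \cite{BM,GP,AP}. We establish two further properties of it. Any two adjoint solutions carry a conserved current whose charge is the Poisson bracket. Moreover, in coordinates attached to the particles and their clocks, the nonlinear backward problem has exactly this adjoint as its linearization.

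\paragraph{Content of the paper.}
In \S\ref{sec:pre} we recall Majda's theory and introduce the adjoint problem. The action principle is treated in \S\ref{sec:action}, the Poisson property in \S\ref{sec:poisson}, and reversibility in \S\ref{sec:reverse}. The appendix contains the linear estimates.

\section{Preliminaries: shock solutions and their adjoint equations}\label{sec:pre}

\subsection{The compressible Euler equations}

Let $M=\mathbb T^d$ with $d\ge2$, let $N=d+2$, and write $z=(z^0,\dots,z^d)=(t,x)$. Greek indices run from $0$ to $d$, the spatial index $i$ runs from $1$ to $d$, and repeated indices are summed. A prime on a spacetime vector or covector denotes its spatial part. The specific internal energy $e(\rho,s)$ is smooth, and
\[
p=\rho^2e_\rho,\qquad \theta=e_s>0,\qquad c^2=p_\rho>0,\qquad v=1/\rho,\qquad h=e+pv .
\]
With $E=\rho(\frac12|u|^2+e)$ and $U=(\rho,\rho u,E)$, the Euler equations are
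\begin{equation}\label{euler}
\partial_\mu F^\mu(U)=0,\qquad F^0=U,\qquad F^i=\big(\rho u^i,\ \rho u^iu+p\,\mathbf e_i,\ (E+p)u^i\big).
\end{equation}
The matrices $A^\mu=\partial F^\mu/\partial U$ form a Friedrichs symmetrizable system with characteristics of constant multiplicity. Put
\[
V=(1,u),\qquad D=V^\mu\partial_\mu,\qquad \pi=u\cdot \dd x-\big(h+\tfrac12|u|^2\big)\dd t .
\]
The spatial part of $i_V\dd\pi$ is $Du+\nabla h$. Hence, for smooth fields, \eqref{euler} is equivalent to
\begin{equation}\label{crocco}
\partial_\mu(\rho V^\mu)=0,\qquad Ds=0,\qquad i_V\dd\pi=\theta\,\dd s .
\end{equation}

A \emph{front} is a smooth family of closed hypersurfaces $\Gamma(t)$, not necessarily connected, which separate $M$ into open sets $M_\pm(t)$. The corresponding spacetime sets are $\Sigma$ and $\Omega_\pm$. Let $n$ be the unit normal pointing out of $M_+$ and $\sigma$ the normal speed. We write $\nu=(-\sigma,n)$, $A^\nu=\nu_\mu A^\mu$ and $\jp f=f_+-f_-$, and we denote by $\delta_\Sigma$ the measure $\dd A\,\dd t$ on $\Sigma$. \emph{Piecewise smooth} means $C^\infty$ up to the boundary on each side.

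A \emph{shock solution} is a piecewise smooth solution of \eqref{euler} in $\Omega_\pm$ that satisfies the Rankine--Hugoniot and Lax conditions
\begin{equation}\label{RH}
\jp{F^\mu}\nu_\mu=0,\qquad \rho_+>\rho_-,\qquad 0<\sigma-u_+\cdot n<c_+,\qquad \sigma-u_-\cdot n>c_- .
\end{equation}
Thus the gas passes from $\Omega_-$ into $\Omega_+$. All $N$ characteristics leave $\Omega_-$ through $\Sigma$, and $N-1$ characteristics enter $\Omega_+$. The mass flux $j=-\rho V\cdot\nu>0$ is the same on both sides, and
\begin{equation}\label{hugoniot}
\jp\pi=-j\jp v\,\nu,\qquad \jp p+j^2\jp v=0,\qquad \jp h+\tfrac12j^2\jp{v^2}=0 .
\end{equation}

\subsection{Uniformly stable shocks}

The derivative of a smooth family of shock solutions is a measure $\delta U=W+\zeta\jp U\,\dd A|_\Gamma$, where $\zeta$ is the normal displacement of the front. It satisfies
\begin{equation}\label{lin}
\partial_\mu\big(A^\mu W+\zeta\jp{F^\mu}\delta_\Sigma\big)=0 .
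\end{equation}
Any piecewise smooth solution $(W,\zeta)$ of \eqref{lin} is called a \emph{linearized solution}. Freezing the coefficients at a point of $\Sigma$ and taking $W_-=0$ gives a half-space problem
\begin{equation}\label{frozen}
A^\mu\partial_\mu W=0,\qquad A^\nu W-G^\mu\partial_\mu\zeta=0\quad\text{on the boundary},
\end{equation}
with $A^\mu=A^\mu(U_+)$ and $G^\mu=\jp{F^\mu}$, so that $G^\mu\nu_\mu=0$.

Consider any problem of the form \eqref{frozen}, with $A^\nu$ invertible and $N-1$ incoming characteristics, in linear coordinates in which the boundary is at rest. For $\operatorname{Re}\omega>0$ and a real tangential wave vector $k$, let $\mathbb E(\omega,k)$ be the space of boundary amplitudes of the modes of $A^\mu\partial_\mu W=0$ that have frequency $(\omega,k)$ and decay away from the boundary. The problem is \emph{uniformly stable} if, for some $c_0>0$ and all such $(\omega,k)$,
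\[
\big|A^\nu W-(\omega G^0+{\rm i}k\cdot G')\zeta\big|\ge c_0\big(|W|+(|\omega|+|k|)|\zeta|\big),\qquad W\in\mathbb E(\omega,k),\ \zeta\in\mathbb C .
\]
This condition is open in smooth families of symmetrizable systems of constant multiplicity \cite{Kr,Me0,BGS}. A shock is uniformly stable if \eqref{frozen} is so at each of its points. For a polytropic gas this always holds \cite{Ma1}. \emph{From now on all shocks are assumed uniformly stable.}

A function is \emph{flat} at a given time if it vanishes to infinite order there. A \emph{formal solution} consists of a front and piecewise smooth fields, defined for small $|t|$, that satisfy the equations and the boundary conditions up to errors flat at $t=0$. Data are \emph{compatible} if they are the value at $t=0$ of a formal solution. They then determine its Taylor series, through \eqref{euler} and $\sigma\jp\rho=\jp{\rho u}\cdot n$.

\begin{theorem}[Majda \cite{Ma1,Ma2}; see also \cite{Me,BGS}]\label{thm:majda}
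Compatible data with a uniformly stable shock launch a shock solution on some interval $[0,T]$, and shock solutions are unique forward in time. Along any shock solution on $[0,T]$, there is a linearized solution with $\zeta(0)=0$ and any given $W(0)\in C_c^\infty(M\setminus\Gamma(0))$.
\end{theorem}

We also use the classical theory of symmetrizable systems at a boundary through which all characteristics enter \cite[Chapters 9 and 11]{BGS}. Prescribing the whole state there is a strictly dissipative condition. Smooth data that are compatible to all orders give a unique smooth solution, locally in time in the quasilinear case. Such a solution persists on any compact interval of existence under a small smooth change of parameters, and depends smoothly on them.

\subsection{The adjoint problem}

For a field $\psi=(\psi_\rho,\psi_m,\psi_E)$ with values in $\R^N$, set
\[
L\psi=(A^\mu)^T\partial_\mu\psi,\qquad B\psi=\jp{F^\mu}\cdot\partial_\mu\psi_+\quad\text{on }\Sigma .
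\]
By \eqref{RH}, the operator $B$ contains only derivatives along $\Sigma$. We associate with $\psi$ the spacetime vector field $\xi=(-\psi_E,\psi_m)$, with $\dv\xi=\partial_\mu\xi^\mu$, and the quantities
\begin{equation}\label{qwb}
q_\mu=\partial_\mu\psi_\rho+\pi_\kappa\partial_\mu\xi^\kappa,\qquad w=D\xi'-u\,D\xi^0,\qquad b=\dv\xi-D\xi^0 .
\end{equation}

\begin{lemma}\label{lem:algebra}
One has
\begin{equation}\label{Fpsi}
F^\mu\cdot\partial_\kappa\psi=\rho V^\mu q_\kappa+p\,\partial_\kappa\xi^\mu .
\end{equation}
For every variation $(\delta\rho,\delta u,\delta s)$ of the state,
\begin{equation}\label{Lpsi}
\delta U\cdot L\psi=(V\cdot q+c^2b)\,\delta\rho+\rho(q'+w)\cdot\delta u+(p_sb-\rho\theta D\xi^0)\,\delta s .
\end{equation}
\end{lemma}

\begin{proof}
The fluxes satisfy $F^\mu\cdot\psi=\rho V^\mu(\psi_\rho+\pi_\kappa\xi^\kappa)+p\xi^\mu$ for every $\psi\in\R^N$, which gives \eqref{Fpsi}. The left side of \eqref{Lpsi} is therefore the variation of $\rho V\cdot q+p\dv\xi$ at fixed $\partial\psi$, namely
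\[
(V\cdot q)\,\delta\rho+\rho\,q'\cdot\delta u+\rho\,(w\cdot\delta u-D\xi^0\,\delta h)+\delta p\,\dv\xi .
\]
Now insert $\rho\,\delta h=\rho\theta\,\delta s+\delta p$ and $\delta p=c^2\delta\rho+p_s\delta s$.
\end{proof}

We shall solve the adjoint problem backward in time, with coefficients that may depend on an auxiliary field $P$. Let $\Omega$ be the closed region behind a front over $[t_0,t_1]$, with lateral boundary $\Sigma$.

\begin{proposition}\label{prop:adjoint}
Let $A^\mu(z,P)$ and $G^\mu(z,P)$ be smooth for $z$ near $\Omega$ and $P$ in a closed ball. Assume that $A^\mu\partial_\mu$ is always Friedrichs symmetrizable with respect to $t$ and of constant multiplicity. For $z\in\Sigma$, assume that $G^\mu\nu_\mu=0$ and that \eqref{frozen} is uniformly stable.

Let $P(z)$ be smooth, with values inside the ball and $\|P\|_{C^1}\le1$. Then for all smooth $f$ and $g$ flat at $t_1$, the problem
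\[
(A^\mu)^T\partial_\mu\psi=f\quad\text{in }\Omega,\qquad G^\mu\cdot\partial_\mu\psi=g\quad\text{on }\Sigma
\]
has a unique smooth solution flat at $t_1$. For every $k\ge0$,
\begin{equation}\label{tame}
\|\psi\|_{H^k(\Omega)}+\|\psi\|_{H^k(\Sigma)}\le C_k\sum_{l=0}^k\big(1+\|P\|_{C^{k+1-l}}\big)\big(\|f\|_{H^l(\Omega)}+\|g\|_{H^{\max(l-1,0)}(\Sigma)}\big).
\end{equation}
The constants do not depend on $P$, and they remain valid when $t_0$ is increased.
\end{proposition}

The proof, by duality from Majda's $L^2$ theory, is given in Appendix~\ref{app}.

\section{Variational formulation with entropy gain and thermal age}\label{sec:action}

\subsection{Geometric setting and action functional}

The label space is a copy of $M$, with a smooth mass density $\varrho(X)>0$ and a smooth entropy $s_0(X)$. A \emph{motion} on $[t_0,t_1]$ consists of the following.
\begin{itemize}
\item[(i)] A front in label space that advances with positive speed. Locally it is a graph $t=t_*(X)$, and the shocked side is $t>t_*(X)$.
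\item[(ii)] Homeomorphisms $\varphi(t,\cdot)$ of $M$, continuous and piecewise smooth in $(t,X)$, with $\det\nabla\varphi>0$ up to the front on each side.
\item[(iii)] Smooth functions $a$ and $\tau$ on the shocked side, with $\tau=0$ on the front. They are set to zero on the other side.
\end{itemize}
The spatial fields at $x=\varphi(t,X)$ are $u=\dot\varphi$, $\rho=\varrho/\det\nabla\varphi$ and $s=s_0+a$. The action is
\begin{equation}\label{action}
\mathcal A=\int_{t_0}^{t_1}\!\!\int_M\Big(\tfrac12|\dot\varphi|^2-e(\rho,s_0+a)+a\dot\tau\Big)\varrho\,\dd X\,\dd t .
\end{equation}
Its Hamiltonian is the physical energy $\int E\,\dd x$, and its canonical one-form is
\[
\vartheta=\int_M(\dot\varphi\cdot\delta\varphi+a\,\delta\tau)\,\varrho\,\dd X .
\]

\subsection{Derivation of the extended system}

\begin{theorem}\label{thm:action}
The action \eqref{action} has the following properties.
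\begin{itemize}
\item[(1)] \textbf{Critical points.} A motion is critical, among motions with the same $\varphi$, $\tau$ and front at $t_0$ and $t_1$, if and only if its spatial fields satisfy \eqref{euler} in $\Omega_\pm$, the conditions $\jp{F^\mu}\nu_\mu=0$ on $\Sigma$, and
\begin{equation}\label{ext}
Da=0,\quad D\tau=\theta\quad\text{in }\Omega_+,\qquad\quad a=\jp s,\quad\tau=0\quad\text{on }\Sigma .
\end{equation}
\item[(2)] \textbf{Symplectic form.} The two-form $\dd\vartheta$ is weakly nondegenerate. On every smooth family of critical motions it is independent of time.
\end{itemize}
\end{theorem}

\begin{proof}
The vector $\hat n=\operatorname{cof}(\nabla\varphi)\nabla t_*$ involves only derivatives of $\varphi$ along the front, so it has no jump. One has $\hat n=|\hat n|\,n$ and $j=\varrho/|\hat n|$. Hence mass is conserved for every motion, in the bulk and across $\Sigma$. The boundary conditions in \eqref{ext} hold by definition.

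Let $\Delta\varphi$ be the variation of $\varphi(t_*(X),X)$. On the front,
\[
\delta\varphi_\pm=\Delta\varphi-u_\pm\,\delta t_*,\qquad \delta\tau=-\dot\tau\,\delta t_* .
\]
Integration by parts and the displacement of the front produce the surface density
\[
\jp{(p\hat n-\varrho u)\cdot\delta\varphi}-\varrho a\,\delta\tau-\varrho\,\jp{\tfrac12|u|^2-e+a\dot\tau}\,\delta t_*
\]
with respect to $\dd X$. The two terms containing $a\dot\tau$ cancel. Therefore
\begin{align*}
\delta\mathcal A={}&\vartheta\Big|_{t_0}^{t_1}-\iint(\ddot\varphi+v\nabla_xp)\cdot\delta\varphi\,\varrho\,\dd X\dd t
+\iint_{\rm shocked}\big((\dot\tau-\theta)\,\delta a-\dot a\,\delta\tau\big)\varrho\,\dd X\dd t\\
&+\int_{\rm front}\Big(\jp{pn-ju}\cdot\Delta\varphi+\jp{j(\tfrac12|u|^2+e)-pu\cdot n}\,\delta t_*\Big)|\hat n|\,\dd X .
\end{align*}
Variations away from the front give the bulk equations. Composing $\varphi$ with small time-dependent deformations of $M$ makes $\Delta\varphi$ arbitrary with $\delta t_*=0$, which gives the momentum condition. The substitution $t\mapsto t+\varepsilon\chi(t,X)$ in all fields makes $\delta t_*$ arbitrary, which gives the energy condition. The converse is read off from the same formula.

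On a family of critical motions the formula becomes $\dd\mathcal A=\vartheta(t_1)-\vartheta(t_0)$, so $\dd\vartheta(t_1)=\dd\vartheta(t_0)$. Finally, let a variation of a state be $\dd\vartheta$-orthogonal to all variations supported away from the front. Then $\delta\varphi$, $\delta\dot\varphi$, $\delta a$ and $\delta\tau$ vanish on both sides, and $\delta\tau=-\theta\,\delta t_*$ gives $\delta t_*=0$.
\end{proof}

We call \eqref{euler}, \eqref{RH}, \eqref{ext} the \emph{extended system}. The second law at the shock is the sign condition $a\ge0$ on $\Sigma$.

\begin{remark}[Barotropic flows]\label{rem:baro}
We have not assumed that $e$ is strictly convex in $s$, so we may take $e=e_0(\rho)+s$. Then $(\rho,u)$ solves the barotropic equations and $\theta=1$. The variable $\tau$ is the time elapsed since the crossing, and $a$ is the mechanical energy lost per unit mass. The dissipation, which enters the action of \cite{GBY} through prescribed functions $\Lambda_\pm(X)$, is here the momentum conjugate to $\tau$.
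\end{remark}

\section{Conservation of the Poisson bracket across shocks}\label{sec:poisson}

\subsection{The bracket in conservative variables}

In the variables $\rho$, $m=\rho u$ and $S=\rho s$, the Morrison--Greene bracket is
\[
\{\mathcal F,\mathcal G\}=\int_M\mathcal G_m^i\,\big(m\cdot\partial_i\mathcal F_m+\rho\,\partial_i\mathcal F_\rho+S\,\partial_i\mathcal F_S\big)\,\dd x-(\mathcal F\leftrightarrow\mathcal G),
\]
where subscripts denote variational derivatives. Let $\psi=\delta\mathcal F/\delta U$ and $\tilde\psi=\delta\mathcal G/\delta U$. The chain rule gives
\[
\mathcal F_m=\psi_m+u\psi_E,\qquad \mathcal F_\rho=\psi_\rho+\big(h-\theta s-\tfrac12|u|^2\big)\psi_E,\qquad\mathcal F_S=\theta\psi_E .
\]
The sum in parentheses in the bracket then equals $U\cdot\partial_i\psi+\partial_i(p\psi_E)$. After one integration by parts, $\{\mathcal F,\mathcal G\}=\Pi_U(\psi,\tilde\psi)$ with
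\begin{equation}\label{bracket}
\Pi_U(\psi,\tilde\psi)=\int_M\Big(\big(\tilde\psi_m^iU+\tilde\psi_EF^i\big)\cdot\partial_i\psi-\big(\psi_m^iU+\psi_EF^i\big)\cdot\partial_i\tilde\psi\Big)\dd x .
\end{equation}
No derivative of $U$ appears. Thus \eqref{bracket} makes sense for $\psi,\tilde\psi\in H^1(M)$ and for measurable $U$ with values in a compact set of states. It is the limit of the classical bracket along every smooth approximation of $U$ that converges almost everywhere within such a set.

\subsection{A conservation law for adjoint states}

Define
\[
\Theta^\mu_\kappa(\psi)=F^\mu\cdot\partial_\kappa\psi-\delta^\mu_\kappa\,F^\lambda\cdot\partial_\lambda\psi .
\]
We call $\psi\in H^1((0,T)\times M)$ an \emph{adjoint state} of a weak solution $U$ if $L\psi=0$ almost everywhere and $\partial_\mu\Theta^\mu_\kappa(\psi)=0$ in distributions. For a shock solution and a piecewise smooth $\psi$, equations \eqref{euler} and \eqref{RH} give
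\begin{equation}\label{Theta}
\begin{aligned}
\partial_\mu\Theta^\mu_\kappa&=-\partial_\kappa U\cdot L\psi&&\text{in }\Omega_\pm,\\
\jp{\Theta^\mu_\kappa}\nu_\mu&=-\nu_\kappa B\psi+F_-^\mu\cdot(\nu_\mu\partial_\kappa-\nu_\kappa\partial_\mu)\jp\psi&&\text{on }\Sigma .
\end{aligned}
\end{equation}
The derivatives $\nu_\mu\partial_\kappa-\nu_\kappa\partial_\mu$ are tangent to $\Sigma$. So a piecewise smooth solution of $L\psi=0$, $\jp\psi=0$, $B\psi=0$ is an adjoint state. The next result requires no regularity of $U$.

\begin{theorem}\label{thm:current}
Let $U$ be a weak solution with values in a compact set of states, and let $\psi$ and $\tilde\psi$ be adjoint states. Then
\begin{equation}\label{current}
\partial_\mu\big(\Theta^\mu_\kappa(\psi)\,\tilde\xi^\kappa-\Theta^\mu_\kappa(\tilde\psi)\,\xi^\kappa\big)=0,
\end{equation}
and $\Pi_{U(t)}(\psi(t),\tilde\psi(t))$ has the same value for almost every $t$.
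\end{theorem}

\begin{proof}
The tensor $\Theta(\psi)$ is in $L^2$ and divergence free, and $\tilde\xi\in H^1$. Hence the divergence of $\Theta^\mu_\kappa(\psi)\tilde\xi^\kappa$ is $\Theta^\mu_\kappa(\psi)\partial_\mu\tilde\xi^\kappa$. By \eqref{Fpsi}, this equals
\[
\rho\,q\cdot D\tilde\xi-\rho\,(V\cdot q)\dv\tilde\xi+p\big(\partial_\kappa\xi^\mu\partial_\mu\tilde\xi^\kappa-\dv\xi\dv\tilde\xi\big).
\]
Since $D\tilde\xi=(D\tilde\xi^0)V+(0,\tilde w)$, the first two terms add up to $\rho\,q'\cdot\tilde w-\rho(V\cdot q)\tilde b$. By \eqref{Lpsi}, the equation $L\psi=0$ gives $q'=-w$ and $V\cdot q=-c^2b$. Thus
\[
\Theta^\mu_\kappa(\psi)\,\partial_\mu\tilde\xi^\kappa=-\rho\,w\cdot\tilde w+\rho c^2\,b\,\tilde b+p\big(\partial_\kappa\xi^\mu\partial_\mu\tilde\xi^\kappa-\dv\xi\dv\tilde\xi\big).
\]
This is symmetric in $\psi$ and $\tilde\psi$, which proves \eqref{current}. Finally, $\Theta^0_0=-F^i\cdot\partial_i\psi$ and $\Theta^0_i=U\cdot\partial_i\psi$. So the time component of the current is the integrand of \eqref{bracket}.
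\end{proof}

\subsection{The solution map is a Poisson map}

An \emph{observable} is a smooth function of finitely many averages $\int\chi\cdot U\,\dd x$ with $\chi\in C^\infty(M;\R^N)$. The supports of the test functions may meet the shock. The variational derivative of an observable is a smooth function on $M$.

\begin{theorem}\label{thm:poisson}
Let $U$ be a shock solution on an arbitrary interval $[0,T]$.
\begin{itemize}
\item[(1)] \textbf{Variational derivatives.} For each $\psi_T\in C^\infty(M;\R^N)$ there is a unique $\psi_0\in H^1(M;\R^N)$ such that
\begin{equation}\label{dual}
\langle\delta U(T),\psi_T\rangle=\langle\delta U(0),\psi_0\rangle
\end{equation}
for every linearized solution. Thus, if $\psi_T$ is the variational derivative of an observable $\mathcal F$ at $U(T)$, then $\psi_0$ is that of $\mathcal F\circ\Phi_T$ at $U(0)$.
\item[(2)] \textbf{Poisson property.} One has $\Pi_{U(0)}(\psi_0,\tilde\psi_0)=\Pi_{U(T)}(\psi_T,\tilde\psi_T)$. Equivalently, for all observables,
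\[
\{\mathcal F\circ\Phi_T,\mathcal G\circ\Phi_T\}(U(0))=\{\mathcal F,\mathcal G\}(U(T)).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textit{Construction of an adjoint state.} Extend each of $U_\pm$ smoothly to $[0,T]\times M$. Let $\hat\psi_\pm$ solve the corresponding Cauchy problems $L\hat\psi_\pm=0$, $\hat\psi_\pm(T)=\psi_T$. Choose smooth functions $g_l$ on $\Sigma$ that vanish near $t=T$ and tend to $-B\hat\psi_+$ in $L^2(\Sigma)$. Proposition~\ref{prop:adjoint} gives fields $\chi^l_+$ on $\Omega_+$, flat at $T$, with $L\chi_+^l=0$ and $B\chi^l_+=g_l$. By \eqref{tame} with $k=1$, their traces converge in $H^1(\Sigma)$.

The limit of $(\hat\psi_++\chi^l_+-\hat\psi_-)|_\Sigma$ vanishes at $t=T$. It is therefore also the limit in $H^1(\Sigma)$ of smooth functions that vanish near $t=T$. Let $\chi_-^l$ solve $L\chi_-^l=0$ in $\Omega_-$, with these functions as boundary values and with zero terminal data. This is possible because, backward in time, all characteristics enter $\Omega_-$. The piecewise smooth fields $\psi^l=\hat\psi_\pm+\chi^l_\pm$ satisfy
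\begin{equation}\label{approx}
L\psi^l=0,\qquad\psi^l(T)=\psi_T,\qquad B\psi^l\to0\ \text{ in }L^2(\Sigma),\qquad\jp{\psi^l}\to0\ \text{ in }H^1(\Sigma).
\end{equation}

On either side, a difference $\chi=\psi^l-\psi^{l'}$ solves a symmetrizable system with zero terminal data. As $A^\nu$ is invertible, the normal derivative of $\chi$ on $\Sigma$ is a combination of tangential ones. The energy identity for $\chi$ and its first derivatives then gives
\[
\sup_t\|\chi(t)\|_{H^1(M_\pm(t))}\le C\|\chi_\pm\|_{H^1(\Sigma)} .
\]
Hence $\psi^l$ and its piecewise derivatives converge in $C([0,T];L^2(M))$. The limit $\psi$ has no jump, so it belongs to $C([0,T];H^1(M))\cap H^1((0,T)\times M)$. By \eqref{Theta} and \eqref{approx}, it is an adjoint state. Set $\psi_0=\psi(0)$.

\medskip\noindent\textit{Proof of (1).} Equation \eqref{lin} says that $\partial_\mu(A^\mu W)=0$ on each side and that $\jp{A^\nu W}\delta_\Sigma=\partial_\mu(\zeta\jp{F^\mu}\delta_\Sigma)$. Green's formula on $\Omega_\pm$, and then on $\Sigma$, gives
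\[
\Big(\int_MW\cdot\psi^l\,\dd x+\int_\Gamma\zeta\jp U\cdot\psi_+^l\,\dd A\Big)\Big|_0^T=\int_\Sigma\big(\zeta B\psi^l-\jp{\psi^l}\cdot A_-^\nu W_-\big)\dd A\,\dd t .
\]
The right side tends to zero, which proves \eqref{dual}. Uniqueness follows from the last assertion of Theorem~\ref{thm:majda}.

\medskip\noindent\textit{Proof of (2).} The function $t\mapsto\Pi_{U(t)}(\psi(t),\tilde\psi(t))$ is continuous on $[0,T]$. By Theorem~\ref{thm:current} it is constant.
\end{proof}

\begin{remark}
In the setting of Remark~\ref{rem:baro} one has $p_s=0$, so \eqref{Lpsi} gives $D\psi_E=0$. For observables of $(\rho,m)$ alone it follows that $\psi_E\equiv0$. Thus uniformly stable barotropic shocks preserve the usual Lie--Poisson bracket in $(\rho,m)$, although they dissipate the barotropic energy.
\end{remark}

\section{Reversibility of the extended system}\label{sec:reverse}

Let $\mathcal P$ be the set of compatible data $(\Gamma,U,a,\tau)$ for the extended system whose jump is a uniformly stable shock. As shown in \S\ref{sec:pasts}, an element of $\mathcal P$ consists of compatible Euler data and two smooth functions on $\overline{M_+}$ that are arbitrary apart from their Taylor series along $\Gamma$.

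\begin{theorem}\label{thm:reverse}
The extended system defines a local flow on $\mathcal P$ in both directions of time.
\begin{itemize}
\item[(1)] \textbf{Existence.} Each element of $\mathcal P$ is the value at $t=0$ of a solution on an interval $[-T,T]$ with $T>0$.
\item[(2)] \textbf{Uniqueness.} Two solutions on an interval that agree at one time agree at all times.
\item[(3)] \textbf{Backward stability.} Let a solution be given on $[-T,0]$, with $T$ arbitrary. Let a smooth family in $\mathcal P$, indexed by $\varepsilon\in\R^l$, equal its final state at $\varepsilon=0$. For small $\varepsilon$ these data have solutions on $[-T,0]$, which depend smoothly on $\varepsilon$.
\end{itemize}
\end{theorem}

The difficulty lies in the backward direction. There $N+1$ characteristics emerge from the front, whose position is also unknown, while the Rankine--Hugoniot relations supply only $N$ conditions. The two boundary conditions in \eqref{ext} correct this count. However, $\tau=0$ makes the speed of the front depend on $\nabla\tau$, and the equation $D\tau=\theta$ does not gain that derivative. We avoid this loss by first integrating the Euler equations once.

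\subsection{An integrated form of the backward problem}

In this section ``flat'' refers to $t=0$. A \emph{reference structure} consists of the closed region $\bar\Omega$ behind a front $\bar\Sigma$ over $[-T,0]$, smooth fields $\bar\rho,\bar u,\bar s,\bar a,\bar\tau$ and a one-form $\bar\alpha$ on $\bar\Omega$, and a smooth state $\bar U_-$ on $\bar\Sigma$. We require that $(\bar U,\bar U_-,\bar\nu)$ be a uniformly stable shock at each point of $\bar\Sigma$, that $\bar D\bar\tau>0$, and that
\begin{equation}\label{ref}
\partial_\mu(\bar\rho\bar V^\mu)=0,\qquad\bar D\bar s=\bar D\bar a=0,\qquad\bar\tau|_{\bar\Sigma}=0,\qquad i_{\bar\beta}\dd\bar\alpha=\dd\bar s,\quad\text{where }\bar\beta=\bar V/\bar D\bar\tau .
\end{equation}
By \eqref{crocco}, a solution of the extended system gives a reference structure with $\bar\alpha=\bar\pi$.

The unknown is a flat map $Y=(\eta,\phi):\bar\Omega\to\R^{1+d}\times\R$, small in $C^2$. Then $y={\rm id}+\eta$ is an embedding of $\bar\Omega$ in spacetime. On its image we define fields by
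\begin{equation}\label{push}
(\rho V)\circ y=\frac{\partial y\,(\bar\rho\bar V)}{\det\partial y},\qquad(s,a,\tau)\circ y=(\bar s,\bar a,\bar\tau),
\end{equation}
where $\partial y$ is the spacetime Jacobian matrix. At the point $y(z)$ of $\Sigma=y(\bar\Sigma)$, we define $U_-$ as the unique state near $\bar U_-(z)$ with $\jp{F^\mu}\nu_\mu=0$. This uses the implicit function theorem and the invertibility of $A^\nu(U_-)$. Set
\begin{equation}\label{Nmap}
\cN(Y)=\Big(y^*\pi+\dd\phi-\bar\alpha,\quad\log\frac{\theta}{D\tau}\circ y,\quad(s_--s+a)\circ y\big|_{\bar\Sigma}\Big).
\end{equation}
Each component is a smooth function of $z$ and $\partial Y(z)$.

\emph{If $\cN(Y)=0$, the fields \eqref{push} solve the extended system behind $\Sigma$ and on $\Sigma$.} Indeed, \eqref{ref} gives mass conservation, $Ds=Da=0$ and $\tau|_\Sigma=0$. The second component of \eqref{Nmap} gives $D\tau=\theta$, and hence $y_*\bar\beta=V/\theta$. The first then gives $i_V\dd\pi=\theta\,\dd s$, and the third gives $a=\jp s$.

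The next lemma is the key step. It holds whether or not $\cN(Y)=0$.

\begin{lemma}\label{lem:key}
Given a variation $\delta Y$, define $\psi$ by $\xi\circ y=\delta\eta$ and $\psi_\rho\circ y=\delta\phi$. Let $L$ and $B$ be formed with the states $U$ and $U_-$ determined by $Y$. Then
\[
\cN'(Y)\,\delta Y=\Big(R\,L\psi,\ \ -\frac{B\psi}{\rho_-\theta_-}+R_\Sigma\,L\psi\Big)\circ y,
\]
where the invertible $N\times N$ matrix $R$ and the row vector $R_\Sigma$ depend smoothly on $(z,\partial Y)$.
\end{lemma}

\begin{proof}
Let $\delta$ denote the variation at a fixed point of $\bar\Omega$. From \eqref{push} we get $\delta(\rho V)=\rho D\xi-\rho V\dv\xi$ and $\delta\log(\rho D\tau)=-\dv\xi$. In the notation \eqref{qwb}, this means
\[
\delta\rho=-\rho b,\qquad\delta u=w,\qquad\delta s=0,\qquad\delta\log D\tau=-D\xi^0 .
\]

\noindent\textit{Interior components.} We have $\delta h=-c^2b$, so $\delta\pi=(c^2b-u\cdot w,\,w)$. The variation of the first component of $\cN$ is $y^*(\delta\pi+q)$. The spatial part of $\delta\pi+q$ is $q'+w$, and its contraction with $V$ is $V\cdot q+c^2b$. Since $\theta_\rho=p_s/\rho^2$, the variation of the second component is $-(p_sb-\rho\theta D\xi^0)/(\rho\theta)$. Up to nonzero factors, these are the three coefficients in \eqref{Lpsi}. This defines $R$.

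\medskip\noindent\textit{Boundary component.} Quantities without a subscript are taken behind the front, and $\partial_n=n\cdot\nabla$. The map $z\mapsto z+\varepsilon\xi$ carries $\nu$, to first order, to the conormal $\nu_\mu-\varepsilon\,\nu\cdot\partial_\mu\xi$. The spatial part of this conormal has length $1-\varepsilon\,\nu\cdot\partial_n\xi$, and its pairing with $\rho V$ is $-j(1-\varepsilon\dv\xi)$. Hence
\[
\delta j=-j\,(\dv\xi-\nu\cdot\partial_n\xi).
\]
Put $Q=\delta p+j^2\delta v$ on each side. Varying the last two relations of \eqref{hugoniot} gives
\[
\jp Q=-2j\,\delta j\,\jp v,\qquad\theta_-\delta s_-=\jp{vQ}+j\,\delta j\,\jp{v^2}.
\]
As $\jp{vQ}=\jp vQ_++v_-\jp Q$, it follows that $\theta_-\delta s_-=\jp vQ_++j\,\delta j\,\jp v^2$. That is,
\begin{equation}\label{ds}
\theta_-\delta s_-=-\jp v\Big((\rho c^2-j^2v)\,b+j^2\jp v\,(\dv\xi-\nu\cdot\partial_n\xi)\Big).
\end{equation}

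Now suppose that $L\psi=0$ at the point considered, so that $q'=-w$ and $V\cdot q=-c^2b$. By \eqref{hugoniot}, $V_-=V+j\jp v(0,n)$ and $\pi_-=\pi+j\jp v\nu$. Also $\nu\cdot D\xi=w\cdot n-jvD\xi^0$. Formula \eqref{Fpsi}, applied to each of the two states with the same $\partial\psi$, gives
\begin{align*}
F_+^\mu\cdot\partial_\mu\psi&=-\rho c^2b+p\dv\xi,\\
F_-^\mu\cdot\partial_\mu\psi&=\rho_-V_-^\mu\big(q_\mu+j\jp v\,\nu\cdot\partial_\mu\xi\big)+p_-\dv\xi\\
&=\rho_-\big(-c^2b-j^2v\jp vD\xi^0+j^2\jp v^2\,\nu\cdot\partial_n\xi\big)+p_-\dv\xi .
\end{align*}
Subtract, and use $D\xi^0=\dv\xi-b$, $\jp p=-j^2\jp v$, $\jp\rho=-\rho\rho_-\jp v$ and $\rho_-v-1=\rho_-\jp v$. The result is
\[
B\psi=\rho_-\jp v\Big((\rho c^2-j^2v)\,b+j^2\jp v\,(\dv\xi-\nu\cdot\partial_n\xi)\Big).
\]
By \eqref{ds}, the linear form $\delta s_-+B\psi/(\rho_-\theta_-)$ in $\partial\psi$ vanishes on the kernel of the surjective map $\partial\psi\mapsto L\psi$. It therefore equals $R_\Sigma L\psi$.
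\end{proof}

We use the Nash--Moser theorem in Hamilton's form \cite[Theorems II.3.1.1 and III.1.1.1]{Ha}. It states that a smooth tame map between tame Fr\'echet spaces has a smooth local inverse, provided that its derivative is invertible throughout a neighborhood and the family of inverses is continuous and tame.

\begin{lemma}\label{lem:NM}
Suppose that $\cN(0)$ is flat. Then $\cN$ maps a $C^\infty$ neighborhood of $0$ in the space of flat maps diffeomorphically onto a neighborhood of $\cN(0)$ in the space of flat right-hand sides. If the reference structure depends smoothly on $\varepsilon$, with each $\cN_\varepsilon(0)$ flat, then $(\varepsilon,Y)\mapsto(\varepsilon,\cN_\varepsilon(Y))$ is likewise a local diffeomorphism.
\end{lemma}

\begin{proof}
The flat functions on $\bar\Omega$ or $\bar\Sigma$ form a tame direct summand of the smooth functions on a closed manifold. To embed them, extend by zero across $t=0$ and by Seeley's operator across the other faces. For a left inverse, subtract the Seeley extension of the part in $t>0$ and restrict. So the spaces are tame, and the differential operator $\cN$ is a smooth tame map between them.

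In the coordinates of $\bar\Omega$, the operators $L$ and $B$ have the coefficients
\[
(\partial y^{-1})^\mu_\kappa\,A^\kappa(U),\qquad(\partial y^{-1})^\mu_\kappa\,\jp{F^\kappa}.
\]
These are smooth functions of $z$ and $P=\partial\eta$. When frozen, they are the coefficients of an Euler state, or of an exact Euler shock, in linear coordinates close to the standard ones. For small $P$ the system is thus symmetrizable with respect to $t$ and of constant multiplicity, and the boundary operator is tangential. By openness, the boundary problem is uniformly stable.

By Lemma~\ref{lem:key} and Proposition~\ref{prop:adjoint}, $\cN'(Y)$ is invertible for all $Y$ near $0$. Estimate \eqref{tame}, with interpolation and Sobolev embedding, shows that the inverses are tame. Applied to the difference of two solutions, it shows that they are continuous. The Nash--Moser theorem applies. In the presence of $\varepsilon$, identify the domains by time-preserving diffeomorphisms and include $\varepsilon$ in $P$. The derivative is then triangular, and the same argument applies.
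\end{proof}

\subsection{Proof of Theorem \ref{thm:reverse}}

\textit{Step 1: a reference structure.} Take a formal solution with the given data, and restrict it to $[-T,0]$ with $T$ small. Keep its front and its velocity $\bar u$. Since $\bar V$ enters $\bar\Omega$ through $\bar\Sigma$, each of its forward trajectories stays in $\bar\Omega$ until $t=0$. Linear transport equations along $\bar V$ with data at $t=0$ therefore have smooth solutions on $\bar\Omega$. Flat sources with zero data give flat solutions.

Replace $\bar\rho,\bar s,\bar a$ by the exact solutions of their equations in \eqref{ref}, with the same data. Subtract from $\bar\tau$ a flat extension of $\bar\tau|_{\bar\Sigma}$, and correct $\bar U_-|_{\bar\Sigma}$ so that the Rankine--Hugoniot conditions hold exactly. All these changes are flat. The one-form $r=\dd\bar s-i_{\bar\beta}\dd\bar\pi$ is flat and satisfies $r(\bar\beta)=0$. Solve
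\[
\mathcal L_{\bar\beta}\omega=r,\qquad\omega|_{t=0}=0,
\]
where $\mathcal L$ is the Lie derivative. Then $\omega(\bar\beta)=0$, so $i_{\bar\beta}\dd\omega=r$. With $\bar\alpha=\bar\pi+\omega$ we obtain a reference structure for which $\cN(0)$ is flat.

\medskip\noindent\textit{Step 2: existence.} Let $\chi$ be smooth, equal to $0$ on $[-1,0]$ and to $1$ on $(-\infty,-2]$. By flatness, $\chi(t/\delta)\cN(0)\to\cN(0)$ in $C^\infty$ as $\delta\to0$. For small $\delta$, Lemma~\ref{lem:NM} gives a flat $Y$ with $\cN(Y)=\chi(t/\delta)\cN(0)$. In particular $\cN(Y)=0$ for $t\ge-\delta$. On a short interval of negative times, this yields the front $\Sigma$, the fields $U_+,a,\tau$ behind it, and the state $U_-$ on it. They have the Taylor series of the formal solution at $t=0$.

It remains to solve \eqref{euler} backward in $\Omega_-$, with the given data at $t=0$ and the state $U_-$ on $\Sigma$. All characteristics enter through $\Sigma$, and the formal solution shows that these data are compatible to all orders. The classical theory gives a smooth solution for a short time.

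Theorem~\ref{thm:majda} continues $(\Gamma,U)$ to $t>0$. The two halves join smoothly because their Taylor series agree. Near $\Gamma(0)$, define $(a,\tau)$ by solving \eqref{ext} from $\Sigma$, which is transverse to $V$. For $t\le0$ this reproduces the fields already found. Away from $\Gamma(0)$, solve the same transport equations from $t=0$. The two definitions agree where they overlap, and (1) follows.

\medskip\noindent\textit{Step 3: uniqueness.} The set of times at which two solutions agree is closed. Forward uniqueness follows from Theorem~\ref{thm:majda} and \eqref{ext}. So it suffices to show that two solutions which agree at $t=0$ agree on some interval $[-\delta,0]$.

Use the first solution as the reference structure, so that $\cN(0)=0$. Let $\beta=V/\theta$ for the second. Given $z\in\bar\Omega$ close to $t=0$, follow $\bar\beta$ forward until $t=0$. Then follow $\beta$ backward for the same parameter length, and call the endpoint $y(z)$. The functions $\bar\tau$ and $\tau$ increase at unit rate along $\bar\beta$ and $\beta$. Near $\Gamma(0)$ the two shocked regions are $\{\bar\tau\ge0\}$ and $\{\tau\ge0\}$. Hence $y$ is well defined and smooth, and it maps $\bar\Sigma$ to $\Sigma$. It satisfies $y_*\bar\beta=\beta$ and $(s,a,\tau)\circ y=(\bar s,\bar a,\bar\tau)$.

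The two solutions have the same Taylor series at $t=0$, so $\eta=y-{\rm id}$ is flat. The first identity in \eqref{push} also holds. Indeed, both of its sides define divergence-free currents parallel to $\beta$, and they agree at $t=0$.

The one-form $\omega=y^*\pi-\bar\pi$ is flat, and $i_{\bar\beta}\dd\omega=0$ by \eqref{crocco}. Let $\phi$ be the flat solution of $\dd\phi(\bar\beta)=-\omega(\bar\beta)$. By Cartan's formula, $\mathcal L_{\bar\beta}(\omega+\dd\phi)=0$, so $\omega+\dd\phi=0$. Thus $Y=(\eta,\phi)$ satisfies $\cN(Y)=0$.

Taylor's formula now gives $\cN'(0)Y=O(|\partial Y|^2)$ pointwise. Let $\Omega_\delta=\bar\Omega\cap\{t\ge-\delta\}$. By Lemma~\ref{lem:key} and \eqref{tame} with $k=0$,
\[
\|Y\|_{L^2(\Omega_\delta)}\le C\|\partial Y\|^2_{L^\infty(\Omega_\delta)}\le C'\|Y\|_{L^2(\Omega_\delta)}^{3/2}.
\]
The second inequality is interpolation with a fixed high Sobolev norm of $Y$. Its constant is independent of $\delta$, because $Y$ extends smoothly by zero to $t>0$. Since $\|Y\|_{L^2(\Omega_\delta)}\to0$ as $\delta\to0$, we conclude that $Y=0$ on $\Omega_\delta$ for small $\delta$. The fronts and the fields behind them coincide, and so do the traces of $U_-$. Uniqueness for the problem in $\Omega_-$ proves (2).

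\medskip\noindent\textit{Step 4: stability.} By (1) and (2), the given solution extends to $[-T',0]$ for some $T'>T$. Borel's lemma with parameters gives formal solutions for the perturbed data that are defined on $[-T',0]$, are smooth in $\varepsilon$, and equal the given solution at $\varepsilon=0$. The corrections of Step 1 vanish at $\varepsilon=0$. For small $\varepsilon$ they therefore produce reference structures over the whole of $[-T',0]$, with $\cN_0(0)=0$.

Lemma~\ref{lem:NM} gives a smooth family $Y_\varepsilon$ with $Y_0=0$ and $\cN_\varepsilon(Y_\varepsilon)=0$. For small $\varepsilon$, the resulting fronts and shocked regions cover the times $[-T,0]$. The problem in $\Omega_-$ is a small smooth perturbation of the one solved by the given solution, so it is solvable on $[-T,0]$ with smooth dependence. This proves (3). \qed

\subsection{The information absorbed by a shock}\label{sec:pasts}

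Fix compatible Euler data $(\Gamma,U)$ with a uniformly stable shock, and a formal solution. Solving \eqref{ext} from its front defines fields $(a^*,\tau^*)$ near $\Gamma$. Their Taylor series along $\Gamma$ depend only on $(\Gamma,U)$.

A pair $(a,\tau)$ completes $(\Gamma,U)$ to an element of $\mathcal P$ if and only if it has these Taylor series. The condition is necessary because $V$ is transverse to the front, so that \eqref{ext} determines all derivatives there. Conversely, extend such a pair smoothly across $\Gamma$ and transport it from $t=0$. Its difference from $(a^*,\tau^*)$ is constant along trajectories and vanishes to infinite order on $\Gamma$. The boundary conditions thus hold up to flat errors.

Call a \emph{past} of $(\Gamma,U)$ a germ of a shock solution on $(-\delta,0]$ that ends at $(\Gamma,U)$. A past assigns an entropy gain and a thermal age to every particle just behind $\Gamma$.

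\begin{corollary}\label{cor:pasts}
This assignment is a bijection from the pasts of $(\Gamma,U)$ onto the germs along $\Gamma$ of smooth pairs $(a,\tau)$ on $\overline{M_+}$ with the Taylor series of $(a^*,\tau^*)$.
\end{corollary}

\begin{proof}
Extend a given germ to $\overline{M_+}$. Theorem~\ref{thm:reverse}(1) provides a past with this germ. If two pasts have this germ, transport the extension backward along each of them. For a short time this gives two solutions of the extended system with the same final state. They coincide by Theorem~\ref{thm:reverse}(2).
\end{proof}

Over a fixed time interval, Theorem~\ref{thm:reverse}(3) gives a corresponding statement. The final values of $a$ and $\tau$ may be varied in any direction in $C_c^\infty(M_+)$, and the past then adjusts so that the final Euler state is unchanged.

\section{Conclusion}

Uniformly stable shock dynamics is Hamiltonian in two precise senses.
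\begin{itemize}
\item[(1)] In the variables of the Euler equations, its solution map is a Poisson map that is not injective.
\item[(2)] With one more canonical pair for each shocked particle, it is a symplectic flow that can be run in either direction of time. Its irreversibility consists exactly in forgetting that pair.
\end{itemize}
Statement (1) also gives a structure-preserving discretization something exact to preserve in the presence of shocks.

Theorems~\ref{thm:poisson} and~\ref{thm:reverse} concern smooth closed fronts. They do not cover the formation of a shock, collisions of shocks, or contact with a boundary. Theorem~\ref{thm:current} applies to every bounded weak solution away from vacuum, but we have not proved that adjoint states exist in that generality.

\appendix
\section{Well-posedness of the adjoint problem}\label{app}

We use the following form of Majda's linear theorem; see \cite{Ma1}, \cite[Sections 2 and 3]{Me} and \cite[Chapter 12]{BGS}. The block structure condition required there follows from constant multiplicity \cite{Me0}. Writing the operators in divergence form adds only bounded terms of order zero, which are absorbed for large $\gamma$.

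\begin{theorem}\label{thm:L2}
On the half-space $\R\times\R^d_+$, let $A^\mu$ and $G^\mu$ be smooth functions of a Lipschitz parameter field. Assume that this field takes values in a compact set on which the hypotheses of Proposition~\ref{prop:adjoint} hold. There are $\gamma_0$ and $C$, depending only on this set and on the Lipschitz constant, with the following property. For $\gamma\ge\gamma_0$ and $\tilde f,\tilde g\in e^{\gamma t}L^2$, the problem
\[
\partial_\mu(A^\mu W)=\tilde f,\qquad A^\nu W-\partial_\mu(G^\mu\zeta)=\tilde g\quad\text{on the boundary}
\]
has a unique solution $(W,\zeta)\in e^{\gamma t}(L^2\times H^1)$, and
\[
\gamma\|e^{-\gamma t}W\|_{L^2}^2+\gamma^2\|e^{-\gamma t}\zeta\|_{L^2}^2+\|e^{-\gamma t}\partial\zeta\|_{L^2}^2\le C\big(\gamma^{-1}\|e^{-\gamma t}\tilde f\|_{L^2}^2+\|e^{-\gamma t}\tilde g\|_{L^2}^2\big).
\]
If the data vanish before some time, so does the solution.
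\end{theorem}

On the whole space, the same statement without boundary terms is Friedrichs' theorem.

\begin{proof}[Proof of Proposition \ref{prop:adjoint}]
Write $L=(A^\mu)^T\partial_\mu$ and $B=G^\mu\cdot\partial_\mu$. Identify $\Omega$ with a cylinder $[t_0,t_1]\times K$ by a time-preserving diffeomorphism. Extend the parameter field $(z,P(z))$ smoothly to $\R\times K$, within the range where the hypotheses hold, so that it is independent of $t$ for large $|t|$. Cover $K$ by finitely many small charts, and extend in the same way from each chart to a half-space or to the whole space. The Lipschitz constants can be bounded independently of $P$. We describe the boundary charts; in the interior charts one omits the boundary terms.

Below, $\|\cdot\|$ and $|\cdot|$ are the $L^2$ norms in the interior and on the boundary after multiplication by $e^{\gamma t}$. The Sobolev versions $\|\cdot\|_{k,\gamma}$ and $|\cdot|_{k,\gamma}$ count each factor $\gamma$ as one derivative. Let $Z_1,\dots,Z_J$ be smooth vector fields that generate all vector fields tangent to the boundary.

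\medskip\noindent\textit{Step 1: the basic estimate.} In a half-space, let $e^{\gamma t}\psi\in H^1$, and let $(W,\zeta)$ be as in Theorem~\ref{thm:L2}. Green's formula reads
\begin{equation}\label{green}
\langle\psi,\tilde f\rangle-\langle\psi,\tilde g\rangle_\partial=-\langle L\psi,W\rangle-\langle B\psi,\zeta\rangle_\partial .
\end{equation}
Suppose that $B\psi=g_0+\sum_{l\ge1} Z_lg_l$ for $t>t'$. Choose $\tilde f=\gamma e^{2\gamma t}\psi\,1_{t>t'}$ and $\tilde g=-e^{2\gamma t}\psi\,1_{t>t'}$. Then $(W,\zeta)$ vanishes for $t<t'$. Moving each $Z_l$ onto $\zeta$ and using Theorem~\ref{thm:L2}, we find
\begin{equation}\label{basic}
\gamma\|\psi\|^2+|\psi|^2\le C\Big(\gamma^{-1}\|L\psi\|^2+\gamma^{-2}|g_0|^2+\sum_{l\ge1}|g_l|^2\Big),
\end{equation}
with all norms taken over $t>t'$. A partition of unity adds $C(\gamma^{-1}\|\psi\|^2+\gamma^{-2}|\psi|^2)$ to the right side, and this is absorbed for large $\gamma$. So \eqref{basic} holds on $\R\times K$, uniformly in $P$ and $t'$. It implies uniqueness.

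\medskip\noindent\textit{Step 2: existence in a half-space.} Let $\|f\|_{k,\gamma}$ and $|g|_{k,\gamma}$ be finite, with $k\ge1$. By Theorem~\ref{thm:L2}, the functional
\[
(\tilde f,\tilde g)\mapsto-\langle f,W\rangle-\langle g,\zeta\rangle_\partial
\]
is bounded. Hence it equals $\langle\psi,\tilde f\rangle-\langle\psi^\flat,\tilde g\rangle_\partial$ for some $\psi,\psi^\flat\in e^{-\gamma t}L^2$. Every smooth compactly supported pair $(W,\zeta)$ is the solution for its own data. Testing with such pairs shows in turn that $L\psi=f$, that $\psi^\flat$ is the trace of $\psi$, and that $B\psi^\flat=g$.

For regularity, conjugate by $e^{\gamma t}$ and multiply $L$ by the inverse of its normal coefficient. It becomes $\partial_r+\mathcal T$, where $r$ is the normal coordinate and $\mathcal T$ is tangential. Let $\Lambda=(\gamma^2-\Delta_{\rm tan})^{1/2}$, with the Laplacian taken in all tangential variables including $t$. Put $\Lambda_\delta=\Lambda^k(1+\delta\Lambda)^{-k-1}$. Then $\Lambda_\delta\psi\in H^1$, its normal derivative being given by the equation. By the symbolic calculus, $[\mathcal T,\Lambda_\delta]\Lambda_\delta^{-1}$ and $[B,\Lambda_\delta]\Lambda_\delta^{-1}$ are bounded on $L^2$, uniformly for $0<\delta\le1\le\gamma$.

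Apply \eqref{basic} to $\Lambda_\delta\psi$ on the whole time axis, with all boundary terms placed in $g_0$. For large $\gamma$ the commutators are absorbed. Let $\delta\to0$, and recover the normal derivatives from the equation. This gives
\begin{equation}\label{Hk}
\gamma^{1/2}\|\psi\|_{k,\gamma}+|\psi|_{k,\gamma}\le C_{k,P}\big(\gamma^{-1/2}\|f\|_{k,\gamma}+\gamma^{-1}|g|_{k,\gamma}\big).
\end{equation}

\medskip\noindent\textit{Step 3: existence on the cylinder.} Split data on $\R\times K$ by a partition of unity and solve in each chart. Multiply each solution by a cutoff equal to one on the support of the corresponding member of the partition, and add. The errors are operators of order zero applied to the local solutions. By \eqref{Hk}, the error operator has norm $O(1/\gamma)$ for the norm on the right side of \eqref{Hk}. A Neumann series gives an exact $H^k$ solution for large $\gamma$.

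Apply this to the given $f$ and $g$, extended by zero to $t>t_1$ and smoothly with compact support to $t<t_0$. By \eqref{basic}, the solution vanishes for $t>t_1$, and its restriction to $t>t_0$ does not depend on $k$. It is therefore smooth and flat at $t_1$.

\medskip\noindent\textit{Step 4: the tame estimate.} Let $X_k$ be the left side of \eqref{tame}. Put
\[
Q_k=\|f\|_{H^k(\Omega)}+\|g\|_{H^{\max(k-1,0)}(\Sigma)},\qquad P_m=1+\|P\|_{C^{m+1}} .
\]
Apply \eqref{basic} with $t'=t_0$ to each product $Z^\alpha\psi$ with $|\alpha|\le k$. For $\alpha\ne0$, the term $Z^\alpha g$ has the form $Z_lg_l$, where $g_l$ contains at most $k-1$ derivatives of $g$. The commutator $[B,Z^\alpha]\psi$ is tangential, and we place it in $g_0$.

In both commutators, the derivatives of $\psi$ of order $l\le k$ have coefficients bounded by $C_kP_{k-l}$. In a fixed collar of $\Sigma$, the equation expresses the normal derivatives through tangential ones, with coefficients obeying the same bounds. Outside that collar the fields $Z_l$ span all directions. Since $P_0\le2$, the terms of order $k$ are absorbed for a value of $\gamma$ that depends only on $k$. Fixing this value, we obtain
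\[
X_k\le C_k\Big(Q_k+\sum_{l<k}P_{k-l}X_l\Big).
\]
Interpolation and $\|P\|_{C^1}\le1$ give $P_mP_l\le CP_{m+l}$. Induction on $k$ now proves \eqref{tame}. No constant is affected by increasing $t_0$.
\end{proof}

\end{document}
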